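# Planar graphs of girth five have fractional vertex-arboricity less than 5/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Kardoš, Kelly and Postle proved that planar graphs of girth at least five have fractional vertex-arboricity at most $2-1/324$. We improve this bound to $5/3$. We also show that no bound below $2$ holds for girth four, even for bipartite planar graphs. This disproves their conjectured bound of $8/5$ for triangle-free planar graphs.

## 1. Introduction

Graphs are finite and simple. A *forest* of $G$ is a vertex set that induces an acyclic subgraph. Let $p(G)$ be the largest $p$ such that some random forest of $G$ contains each vertex with probability at least $p$. The *fractional vertex-arboricity* of $G$ is $\mathrm{va}_f(G)=1/p(G)$. This is equivalent to the definition by measurable sets in [2]. By the minimax theorem,

$$p(G)=\min_w\ \max_{F\text{ a forest}} w(F), \tag{1}$$

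where $w$ ranges over the nonnegative vertex weightings of total weight $1$.

### Previous results

Bonamy, Kardoš, Kelly and Postle [2] proved that $\mathrm{va}_f(G)\le 2-1/324$ for planar graphs of girth at least five. They conjectured the bound $10/7$, which the dodecahedron attains.

I know of no later paper that states a better bound, but one follows from work on approximation algorithms. Building on Goemans and Williamson [4], Berman and Yaroslavtsev [1] showed that the cycle-covering linear program for weighted feedback vertex set in planar graphs has integrality gap at most $12/5$. For girth at least five, the constant vector $1/5$ is feasible for this program. Hence (1) gives

$$\mathrm{va}_f(G)\le 25/13\approx1.923.$$

To my knowledge this is the best bound available from earlier work. Kelly and Liu [5] and Shi and Xu [8] proved that these graphs have a forest on at least two thirds of their vertices. That result concerns uniform weights only, so it gives no upper bound on $\mathrm{va}_f$.

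The authors of [2] also conjectured the bound $2$ for all planar graphs and the bound $8/5$ for triangle-free planar graphs. Naserasr, Pham, Pujol and Zhou [7] disproved the first conjecture. For triangle-free planar graphs, [2] asks for any bound of the form $2-\varepsilon$.

### New results

**Theorem 1.** *Every planar graph $G$ of girth at least five satisfies $\mathrm{va}_f(G)<5/3$. In particular, for every nonnegative vertex weighting, $G$ has a forest carrying at least $3/5$ of the total weight.*

**Theorem 2.** *For every integer $k\ge2$ there is a bipartite planar graph $G_k$ with $\mathrm{va}_f(G_k)\ge 2-\frac4{k+2}$. Consequently, the supremum of $\mathrm{va}_f$ over triangle-free planar graphs is exactly $2$.*

The conjectured bound $10/7$ for girth five remains open. Theorem 2, with the feasible vector $1/4$, also shows that the integrality gap above is at least $2$. So no improvement of the constant $12/5$ could, by the argument above, give a constant smaller than $5/3$.

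We derive Theorem 1 from the following inequality. For a vertex weighting $w$, put

$$\sigma(u)=\sum_{v\in N(u)}\operatorname{sgn}\bigl(w(u)-w(v)\bigr).$$

**Theorem 3.** *Let $G$ be a planar graph of girth at least five and minimum degree at least two, with no path on four vertices that all have degree two. Let $w$ be a positive vertex weighting, and let $F$ be a forest of maximum weight. Then*

$$\sum_{u\in F}\bigl(3d(u)-4+\sigma(u)\bigr)\ \ge\ 9\,|V(G)\setminus F|. \tag{2}$$

Counting degrees against a minimal feedback vertex set is an idea from the primal-dual method [3, 4]. Here we add the signed term $\sigma$, which sums to zero over $V(G)$, and we use exchanges that exploit maximum weight rather than just maximality.

## 2. Theorem 3 implies Theorem 1

Let $G$ be a counterexample with the fewest vertices. Say it has $n$ vertices and $m$ edges, and put $p=p(G)\le3/5$. Let $w$ attain the minimum in (1). All weights are positive, since deleting a vertex of weight zero would give a smaller counterexample.

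Take a random forest $F$ that contains each vertex with probability at least $p$. Then

$$p\ \ge\ \mathbb E\,w(F)=\sum_v w(v)\Pr(v\in F)\ \ge\ p.$$

Thus $F$ has maximum weight with probability one, and $\Pr(v\in F)=p$ for every vertex $v$.

Adding any vertex to a maximum-weight forest creates a cycle. So $F$ contains every vertex of degree at most one. It also omits at most one vertex from any path of four degree-two vertices. Since $p<3/4$, neither configuration occurs, and Theorem 3 applies.

Take expectations in (2). Using $\sum_v\sigma(v)=0$ and Euler's bound $3m\le5n-10$, we obtain

$$9(1-p)n\le p(6m-4n)<6pn.$$

Hence $p>3/5$, a contradiction. ∎

## 3. Charges and exchanges

Sections 3–5 prove Theorem 3. Fix $G,w,F$ as in that theorem, and let $S=V(G)\setminus F$. A *tree* means a component of $G[F]$, and a *singleton* is a tree with one vertex. We repeatedly use the following observation.

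> **(O)** If $F'$ is a maximum-weight forest and $y\notin F'$, then $F'+y$ induces a graph with a cycle. Any vertex meeting all its cycles has weight at least $w(y)$.

### Initial charges

Give each edge $yu$ with $y\in S$ and $u\in F$ a charge equal to its *value*

$$3+\operatorname{sgn}\bigl(w(u)-w(y)\bigr)\in\{2,3,4\}.$$

Give each tree $T$ the charge $2|T|-6$.

If there are $c$ trees, then there are $\sum_{u\in F}d(u)-2|F|+2c$ edges between $S$ and $F$. Edges inside $F$ cancel in $\sum_{u\in F}\sigma(u)$. Hence the total charge equals the left side of (2). It suffices to redistribute the charge so that each vertex of $S$ receives at least $9$, and no edge or tree ends with negative charge.

An edge from $y\in S$ to a tree is *single* if it is the only edge from $y$ to that tree. First, each $y\in S$ takes the whole charge of its non-single edges. By (O), it has at least two such edges.

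Call $y$ *needy* if it now has less than $9$. A needy vertex has at most four non-single edges. We classify the needy vertices as *pairs*, *triples* and *quadruples*, and designate two, three or four of their neighbours, respectively, as *terminals*.

1. **Two non-single edges.** Call $y$ a *simple pair*. Its terminals are the ends of these edges in $F$. By (O), both have weight at least $w(y)$. A terminal of weight exactly $w(y)$ is a *tie* of $y$. The vertex lacks $1$ plus its number of ties.
2. **Three non-single edges, at least two of value $2$.** These edges go to one tree. Call $y$ a *triple*, with their three ends as terminals. It lacks at most $3$.
3. **Three non-single edges, of values $2,3,3$.** Call $y$ a *pair*, with the ends of the two edges of value $3$ as terminals. It lacks $1$.
4. **Four non-single edges of value $2$, going to two trees.** Call $y$ a *pair*. Choose one of the two trees, and take the two neighbours of $y$ there as terminals. It lacks $1$.
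5. **Four non-single edges of value $2$, going to one tree.** Call $y$ a *quadruple*, with their four ends as terminals. It lacks $1$.

These cases are exhaustive. The tree containing the terminals of $y$ is its *home*. Let $P_y$ be the smallest subtree of the home that contains the terminals. By the girth assumption, any two terminals of $y$ are at distance at least three in $P_y$.

Call $u\in F$ *essential for $y$* if $F-u+y$ is a forest, or becomes one after deleting a vertex strictly lighter than $y$.

**Lemma 4.** *If $y$ is a pair or a triple, then every vertex of $P_y$ is essential for $y$. If $y$ is a quadruple, then every terminal that is not a leaf of $P_y$ is essential for $y$.*

*Proof.* Let $u$ be such a vertex, and consider $F-u+y$. In case 1 there is no cycle. In case 3, every cycle uses the edge of value $2$. In case 4, the only cycle goes through the other tree, where both neighbours of $y$ are lighter than $y$. In cases 2 and 5 there is at most one cycle. It contains two terminals, at least one of which is lighter than $y$. ∎

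Two distinct needy vertices with the same home $T$ *share* a tree $T'\ne T$ if both have a neighbour in $T'$. They are *close* if they are adjacent or share a singleton. By the girth assumption, close vertices have no common neighbour in $T$.

**Lemma 5.** *Let $u$ be a tie of a simple pair $v$, and let $y\ne v$ be a needy vertex with the same home $T$.*

*(a) If $u$ is essential for $y$, then $v$ and $y$ are adjacent or share a tree.*

*(b) Suppose that $y$ is a simple pair and $u\in P_y$. If $v$ and $y$ are non-adjacent and share exactly one tree $T'$, then the edge from $y$ to $T'$ has value at least $3$.*

*Proof.* The set $F'=F-u+v$ is a maximum-weight forest. The vertex $v$ has one neighbour in $T-u$ and at most one in every other tree. So a cycle through $v$ in $F'+y$ must use the edge $vy$ or pass through a tree shared by $v$ and $y$.

If (a) fails, then all cycles of $F'+y$ lie in $F-u+y$. Since $u$ is essential, this contradicts (O).

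In (b), the set $F-u+y$ is a forest. So every cycle of $F'+y$ passes through $v$, and therefore through the unique neighbour of $y$ in $T'$. Now apply (O). ∎

## 4. Using the single edges

We move charge from single edges in three steps.

**Step 1.** Consider each simple pair $v$ that has a tie on $P_y$ for some other simple pair $y$ not close to $v$. Fix one such $y$ and call it $h(v)$. By Lemmas 4 and 5, $v$ and $h(v)$ share at least one tree. None of their shared trees is a singleton.

- If they share exactly one tree, $v$ takes $2$ from its edge to that tree.
- Otherwise, $v$ chooses two shared trees and takes $1$ from its edge to each.

A vertex is *supported* once it has taken charge in Step 1 or Step 2.

**Step 2.** Repeat the following for as long as possible. Choose an unsupported simple pair $v$ and another unsupported needy vertex $y$ that have the same home and share a non-singleton tree. Then $v$ takes $2$ from its edge to that tree, and becomes supported.

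After Step 2, an unsupported simple pair with at least one tie is called *poor*.

**Step 3.** Each poor vertex that has an edge of value at least $3$ to a singleton takes $1$ from one such edge. We call this unit a *bonus*.

For a pair $y$, let $\tau(y)$ be its number of ties if it is poor, and let $\tau(y)=0$ otherwise. Define the *demand* of a needy vertex $y$ to be

$$1+\tau(y)\ \text{ for a pair},\qquad 3\ \text{ for a triple},\qquad 1\ \text{ for a quadruple}.$$

Each needy vertex now lacks at most its demand minus its bonus, if any. Its home will pay this amount.

Call a tree *small* if it has two vertices, or if it is a four-vertex path whose ends are the terminals of a simple pair. By the girth assumption, this simple pair is the only vertex of $S$ with two neighbours in the path. No vertex of $S$ has two neighbours in a two-vertex tree.

**Lemma 6.** *After these steps, the single edges at a singleton retain total charge at least $4$. The single edges at a small tree retain total charge at least $2$.*

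*Proof.* A singleton has at least two edges, and each retains at least $2$.

Let $T'$ be small. The degree assumptions in Theorem 3 ensure that $T'$ has a single edge. We are done if some single edge at $T'$ is untouched.

If charge was taken at $T'$ in Step 2, consider the last time this happened. The vertex $y$ chosen then has a single edge to $T'$, because its home is not $T'$. It had taken nothing in Steps 1 and 2, and it takes nothing at $T'$ later. So its edge is untouched.

We may therefore assume that every single edge at $T'$ was used in Step 1. Let $v_1$ be a vertex that took charge there, and put $v_2=h(v_1)$. Then $v_2$ has a single edge to $T'$, so it also took charge there. Thus, for $i=1,2$, the vertices $v_i$ and $h(v_i)$ share $T'$. By Lemma 5(b), either $v_i$ took only $1$ at $T'$, or the edge from $h(v_i)$ to $T'$ has value at least $3$.

The charge retained by a single edge is the sum of two nonnegative terms,

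$$(\text{value}-2)+(2-\text{amount taken}).$$

For each $i$ we have found one such term that is at least $1$. These two terms are different, since $v_1\ne v_2$ and $h(v_1)=v_2\ne h(v_2)$. ∎

Give all charge remaining on single edges to their trees. Singletons and two-vertex trees now have nonnegative charge, and they are not homes. A small four-vertex tree has charge at least $4$ and must pay at most $3$.

To handle the other trees, we record some properties of poor vertices. A tie of a poor vertex is called *marked*. The stopping rule of Step 2 gives the following.

> **(N)** A poor vertex and another unsupported needy vertex with the same home share no non-singleton tree.

**Lemma 7.**

*(a) If a tie of a poor vertex $v$ lies on $P_y$, where $y\ne v$ is a pair or a triple, then $v$ and $y$ are close, and this tie is not a terminal of $y$. In particular, each marked vertex is a tie of exactly one poor vertex, called its owner.*

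*(b) If a poor vertex $v$ has no bonus, then the two vertices of the path $P_v$ next to its ends are unmarked.*

*(c) A quadruple has at most two marked terminals. If it has two, then their owners are distinct and close.*

*Proof.* (a) If $y$ is a simple pair, then $v$ and $y$ are close because $v$ was not supported in Step 1. Otherwise $y$ is unsupported, and closeness follows from Lemmas 4 and 5(a) and (N). Close vertices have no common neighbour in their home, so the tie is not a terminal of $y$.

(b) Suppose one of these two vertices is marked, with owner $v'$. It is not an end of $P_v$, so $v'\ne v$. By (a), $v$ and $v'$ are close. They are not adjacent, as that would create a $4$-cycle. So they share a singleton. By the girth assumption and (N), they share no other tree. Lemma 5(b), applied to this tie of $v'$ with $y=v$, shows that $v$ has a bonus.

(c) Let $y$ be a quadruple, and let $u$ be a marked terminal of $y$ with owner $v$. The vertices $v$ and $y$ have the common neighbour $u$, so they are not close. By (N), they are non-adjacent and share no tree. Lemmas 4 and 5(a) now show that $u$ is a leaf of $P_y$.

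Let $u_1,u_2$ be distinct marked terminals of $y$. Their owners $v_1,v_2$ are distinct by the girth assumption. Suppose the owners are not close. By (N) and the preceding paragraph, no two of $y,v_1,v_2$ are adjacent or share a tree. Put

$$F''=F-u_1-u_2+v_1+v_2.$$

In $G[F''+y]$, each $v_i$ has at most one edge to the remainder of its home, and all its other edges are bridges. So neither $v_i$ lies on a cycle. It follows that $F''$ is a maximum-weight forest. Also, $F''+y$ has at most one cycle, and such a cycle contains a terminal lighter than $y$. This contradicts (O).

Finally, suppose that $y$ has three marked terminals $u_1,u_2,u_3$. Their owners are pairwise close. Together with the singletons they share, the owners form a connected set $L$ that avoids $P_y$ and $y$. Each $u_i$ is a leaf of $P_y$, so it has a neighbour in each of the three disjoint connected sets

$$\{y\},\qquad L,\qquad P_y-\{u_1,u_2,u_3\}.$$

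This gives a $K_{3,3}$ minor, contradicting planarity. ∎

## 5. Every remaining tree can pay

The next lemma completes the proof of Theorem 3.

**Lemma 8.** *Let $T$ be a tree that has at least three vertices and is not small. Let $D$ be the total demand of the needy vertices with home $T$, and let $\beta$ be the number of them with a bonus. Then*

$$2|T|-D+\beta\ge6.$$

*Proof.* Throughout, we consider only needy vertices with home $T$.

**Classes.** Define an auxiliary graph $\Gamma$ on the pairs and triples.

- Join distinct vertices $v,y$ by a *direct* edge if $v$ is poor and has a tie on $P_y$.
- For each quadruple with two marked terminals, join their owners by an *indirect* edge, unless they are already joined.

By Lemma 7, adjacent vertices of $\Gamma$ are close. Call the components of $\Gamma$ *classes*. A quadruple with a marked terminal is *attached* to the class containing that terminal's owner. Each quadruple is attached to at most one class.

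For a class $Q$, let $n_2(Q)$, $n_3(Q)$ and $n_4(Q)$ count its pairs, its triples and its attached quadruples. Let $D(Q)$ be the total demand of all these vertices. Define the integer

$$b(Q)=\sum_{\text{pairs }y\in Q}\bigl(\tau(y)-1\bigr)-2n_3(Q)-n_4(Q).$$

Directly from the definitions,

$$
\begin{aligned}
D(Q)+b(Q)&=2\sum_{\text{pairs }y\in Q}\tau(y)+n_3(Q),\\
D(Q)-b(Q)&=2n_2(Q)+5n_3(Q)+2n_4(Q).
\end{aligned} \tag{3}
$$

**Keeping and cutting classes.** Declare each class either *kept* or *cut*. We will make the choice later. Delete from $T$ the ties of all poor vertices in cut classes. Call the remaining graph $Z$, and say it has $z$ vertices and $r$ components.

Let $t$ be the number of triples in cut classes. Let $q$ be the number of quadruples that are not attached to a cut class. All terminals of these $t+q$ vertices lie in $Z$; for the triples this follows from Lemma 7(a). Moreover, $P_y\subseteq Z$ for every $y$ in a kept class, by the definition of direct edges. Put

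$$W=\sum_{Q\text{ kept}}\bigl(2n_2(Q)+5n_3(Q)-1\bigr),$$

$$B=\sum_{Q\text{ cut}}b(Q)+\sum_{Q\text{ kept}}\bigl(-1-b(Q)\bigr).$$

Owners are unique, so $|T|-z$ is the sum of $\tau$ over the pairs in cut classes. Sum the first identity of (3) over the cut classes and the second over the kept classes. Each unattached quadruple has demand $1$ and is counted in $q$. We get $D+B\le2(|T|-z)+W+t+2q$, that is,

$$2|T|-D\ \ge\ B+2z-W-t-2q. \tag{4}$$

**Two applications of Euler's formula.** For a subgraph $K$ of $G$, put $\rho(K)=5|V(K)|-3|E(K)|$. A connected subgraph with a cycle has $\rho\ge10$. A connected acyclic subgraph on $j$ vertices has $\rho=2j+3$. Hence $\rho(K)\ge10$ whenever $K$ has at least four vertices.

We have $\rho(Z)=2z+3r$. Adding a pair, a triple or a quadruple, with the edges to its terminals, decreases $\rho$ by $1$, $4$ or $7$, respectively.

Now let $R$ be an acyclic set of edges of $\Gamma$ whose ends have been added. To *realize* $R$, add for each of its edges either the corresponding edge of $G$ or a two-edge path through a shared singleton. This decreases $\rho$ by at least $|R|$. Indeed, adding an edge of $G$ decreases $\rho$ by $3$. A singleton used for $j\ge1$ edges of $R$ is joined to at least $j+1$ vertices, so it decreases $\rho$ by at least $3(j+1)-5\ge j$.

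Choose a spanning tree of each kept class. Add all vertices of kept classes to $Z$, and realize the union of these spanning trees. This decreases $\rho$ by at least

$$\sum_{Q\text{ kept}}\bigl(n_2(Q)+4n_3(Q)+|Q|-1\bigr)=W.$$

Then add the $t$ triples and the $q$ quadruples. Provided that some class is kept or $t+q>0$, the resulting graph has at least four vertices. Therefore

$$2z\ \ge\ 10-3r+W+4t+7q. \tag{5}$$

For a second estimate, assume that some class is kept, and treat each component $Z_i$ of $Z$ separately. Add to $Z_i$ the vertices $y$ of kept classes with $P_y\subseteq Z_i$. Then realize the direct spanning-tree edges between these vertices. Let $W_i$ be the resulting decrease in $\rho$. If any vertex was added, then $2|Z_i|\ge7+W_i$. Otherwise $W_i=0$ and $2|Z_i|\ge2$.

If $vy$ is a direct edge of a kept class, then $P_v$ and $P_y$ intersect, so they lie in the same component of $Z$. Thus only indirect spanning-tree edges have been omitted, and there are at most $q$ of them. Hence $\sum_iW_i\ge W-q$, and

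$$2z\ \ge\ 5+2r+W-q. \tag{6}$$

Adding twice (5) to three times (6) gives

$$10z\ge35+5W+8t+11q,$$

so $2z\ge7+W+t+2q$. By (4),

$$2|T|-D\ \ge\ 7+B\qquad\text{whenever some class is kept.} \tag{7}$$

**Choosing the classes.** If there are no classes, then $Z=T$, $r=1$ and $D=q$. The lemma follows from $|T|\ge3$ when $q=0$, and from (5) when $q>0$.

If some class has $b(Q)<0$, keep exactly the classes with $b(Q)<0$. As these values are integers, $B\ge0$, and (7) proves the lemma.

Otherwise, keep only one class, chosen with $b(Q)$ smallest. If this smallest value is $0$, or if there is another class, then $B\ge-1$. Again (7) proves the lemma.

It remains to consider a unique class $Q$ with $b=b(Q)\ge1$. Keeping it gives $2|T|-D\ge6-b$, so we may assume $\beta<b$. There are at least $b$ poor vertices, so some poor vertex has no bonus.

Now cut $Q$ instead. Then $W=0$, $B=b$, and $Z$ consists of the unmarked vertices of $T$. Write $\ell=t+2q$. By (4),

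$$2|T|-D\ge b+2z-\ell. \tag{8}$$

If $\ell>0$, then (5) and $r\le z$ give $5z\ge10+3\ell$. Hence the integer $2z-\ell$ is greater than $4$, and (8) proves the lemma.

So assume $\ell=0$; in particular there are no triples. Lemma 7(b) gives $z\ge2$. Thus (8) proves the lemma unless

$$z=2,\qquad b=1,\qquad \beta=0.$$

In this last case, let $s,s'$ be the two unmarked vertices of $T$. By Lemma 7(b), for every poor vertex $v$, the path $P_v$ consists of the $s$–$s'$ path of $T$ extended by one vertex at each end. Every marked vertex is an end of some such $P_v$. So the $s$–$s'$ path contains no marked vertex, and $s,s'$ are adjacent.

Terminals of the same vertex are non-adjacent, so each needy vertex has at most one unmarked terminal. By Lemma 7(c) there is no quadruple, and by Lemma 7(a) every pair is poor. Both terminals of a poor vertex $v$ lie outside $\{s,s'\}$, so both are marked. By Lemma 7(a), both are ties of $v$.

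Thus $b$ equals the number of poor vertices, and there is exactly one, say $v$. The vertices of $T$ are $s$, $s'$ and the two ties of $v$. So $T=P_v$ is small, a contradiction. ∎

By Lemmas 6 and 8, every tree can pay what its needy vertices lack and keep nonnegative charge. Every vertex of $S$ then has charge at least $9$. This proves Theorem 3, and hence Theorem 1. ∎

## 6. Girth four: proof of Theorem 2

The construction nests copies of $K_{2,n}$, in the spirit of the acyclic-colouring examples of Kostochka and Mel'nikov [6].

Take the complete rooted $k$-ary tree with levels $0,1,\dots,k$. Replace each node by two non-adjacent *twins*. Join both twins of each node to both twins of each of its children. Call the resulting graph $G_k$. It is bipartite, by the parity of the levels.

To see that $G_k$ is planar, we show by induction on the depth that the graph built from any full rooted subtree has a plane drawing with its root twins $a,a'$ on the outer face. Draw the $K_{2,2k}$ between $a,a'$ and the twins of their children, with $a,a'$ on the outer face and with the two twins of each child consecutive. Each child, with twins $x,x'$, then has its own bounded face $axa'x'$. Insert the inductively obtained drawing for that child into this face.

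Now take a random forest $F$ of $G_k$ that contains every vertex with probability at least $p$. Call a node *full* if both its twins are in $F$, and *empty* if neither is. Let $f_i$ and $e_i$ be the expected proportions of full and empty nodes on level $i$. Counting the vertices of $F$ on that level gives

$$1+f_i-e_i\ge2p.$$

A full node has at most one non-empty child, since otherwise $F$ would contain a $4$-cycle. Hence $e_{i+1}\ge(1-1/k)f_i\ge f_i-1/k$, and so

$$f_{i+1}-f_i\ge2p-1-\frac1k\qquad(0\le i<k).$$

Summing over $i$ gives $1\ge k(2p-1)-1$. Thus $p\le\frac12+\frac1k$, and

$$\mathrm{va}_f(G_k)\ge\frac{2k}{k+2}=2-\frac4{k+2}.$$

For $k\ge9$ this exceeds $8/5$.

Conversely, triangle-free planar graphs are $3$-degenerate. Their vertices can therefore be partitioned greedily into two forests, by placing each vertex in a part that contains at most one of its earlier neighbours. So $\mathrm{va}_f\le2$ for these graphs, and the supremum is exactly $2$. ∎
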